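\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{paralist}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{\bf Diffeomorphisms of Horikawa surfaces and of genus two fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
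We determine which isometries of the intersection form are induced by diffeomorphisms, for all complex surfaces with a transitive genus two Lefschetz fibration over $\PP^1$ and $2K^2\leq 5\chi-18$. The group is as large as Seiberg--Witten theory allows. This solves the Friedman--Morgan problem on big diffeomorphism groups for these surfaces. They include the Horikawa surfaces of the main deformation type with $p_g\geq 7$, for which the algebraic monodromy group has infinite index in it.
\end{abstract}

\section{Introduction}

Let $X$ be a simply connected minimal complex surface of general type with $p_g>0$. Write $K$ for its canonical class and $\chi=\chi(\OO_X)$. The orientation-preserving diffeomorphisms of $X$ act on $H_2(X,\Z)$ through a group of isometries $\Gamma(X)$, and gauge theory shows that this group preserves $\pm K$. One says that $X$ has a \emph{big diffeomorphism group} if $\Gamma(X)$ has finite index in the stabilizer of $\pm K$. The problem of deciding whether this holds goes back to Friedman and Morgan \cite{FM88,FM94}.

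The classical way to produce diffeomorphisms is the monodromy of families of complex surfaces. It solves the problem for complete intersections \cite{Bea86,Ebe87,EO91}; for the analogous results on elliptic surfaces see \cite{FM94,Lon98}. This method cannot succeed if the monodromy fixes a class which is not proportional to $K$. That happens already for \emph{Horikawa surfaces}, the minimal surfaces of general type with $K^2=2p_g-4$ or $K^2=2p_g-3$. For $p_g\geq7$ they carry a pencil of genus two curves which persists in every deformation. We show that diffeomorphisms need not respect this pencil.

In this paper a \emph{genus two fibration} is a relatively minimal holomorphic Lefschetz fibration $X\to\PP^1$ of genus two. Following \cite{ST05}, we call it \emph{transitive} if its monodromy permutes the six Weierstrass points of a fibre transitively. If there are $m$ reducible fibres, then $K^2=2\chi-6+m$. For an isometry $g$, let $\nu(g)=\pm1$ record whether $g$ preserves the orientation of the maximal positive definite subspaces.

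\begin{thm}\label{main}
Let $X\to\PP^1$ be a transitive genus two fibration with $2K^2\leq5\chi-18$. Then $X$ is a simply connected minimal surface of general type, and
\[
\Gamma(X)=\bigl\{g\in O(H_2(X,\Z))\;\big|\; g(K)=\varepsilon K\text{ and }\nu(g)=\varepsilon^{\chi}\text{ for some }\varepsilon=\pm1\bigr\}.
\]
The stabilizer of $K$ in $\Gamma(X)$ is generated by reflections in smoothly embedded spheres of square $-2$. In particular, $X$ has a big diffeomorphism group.
\end{thm}

The proof has three steps. We first show that embedded $(-2)$-spheres span the orthogonal complement of $K$ and of the fibre components. We then construct a $(-2)$-sphere which has intersection number one with the genus two fibre. Finally, the theorems of Kneser and Ebeling on groups generated by reflections show that these spheres suffice.

The second step is the main one. It rests on the description of Horikawa surfaces as rational blowdowns of elliptic surfaces, due to Fintushel and Stern \cite{FS97}, in the algebraic form given by Lee and Park \cite{LP11}. In that model, two chains of curves to be contracted lie in a single elliptic fibre. We separate them by a smooth perturbation of the fibration, and let a sphere pass between them.

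\begin{cor}\label{horikawa}
Let $X$ be a Horikawa surface with $p_g\geq7$. If $K^2\equiv0$ or $7\pmod 8$, there are two deformation types, and we assume that $X$ belongs to the one which contains the transitive fibrations. Then $\Gamma(X)$ is the group described in Theorem~\ref{main}. The monodromy group of $X$ has infinite index in $\Gamma(X)$.
\end{cor}

\begin{rmk}
Surfaces as in Theorem~\ref{main} exist for all integers $(\chi,K^2)$ with $2\chi-6\leq K^2\leq\frac52\chi-9$; see Lemma~\ref{sextic}.
\end{rmk}

\begin{rmk}
We do not solve the Friedman--Morgan problem for arbitrary surfaces, and our construction does not apply to intransitive fibrations. The two deformation types of Horikawa surfaces on the Noether line have been compared in \cite{Aur06} and recently in \cite{AK26,AAK26}. We do not use these papers. Of course, a diffeomorphism between the two types, as in \cite{AK26}, carries our description of $\Gamma(X)$ to the second type.
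\end{rmk}

Section~\ref{reminders} collects the tools. Theorem~\ref{main} is proved in Section~\ref{proof}. In Section~\ref{further} we deduce Corollary~\ref{horikawa} and a stable statement for all smooth genus two Lefschetz fibrations.

\section{Reminders and notation}\label{reminders}

\subsection{Lattices}

Lattices are integral and nondegenerate. A \emph{root} of a lattice $\Lambda$ is a vector $\delta$ with $\delta^2=-2$. It defines the reflection $R_\delta(x)=x+(x.\delta)\delta$, and it has \emph{divisibility one} if $\delta.\Lambda=\Z$. For a set of roots $\Delta$, let $W(\Delta)$ be the group generated by the corresponding reflections. We write $O^{\sharp,+}(\Lambda)$ for the group of isometries $g$ which act trivially on $\Lambda^\vee/\Lambda$ and have $\nu(g)=1$.

A \emph{vanishing lattice} $(\Lambda,\Delta)$ is an even lattice with a set of roots $\Delta$ which spans $\Lambda$, is a single $W(\Delta)$-orbit, and contains two roots with product $1$. The following theorem relies on Kneser's work on the generation of orthogonal groups by reflections \cite{Kne81}.

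\begin{thm}[{Ebeling \cite[Chapter 5]{Ebe87}}]\label{ebeling}
Let $(\Lambda,\Delta)$ be a vanishing lattice. Assume that the Milnor lattice of $z^2=x^3+t^7$ embeds in $\Lambda$ in such a way that its vanishing cycles belong to $\Delta$. Then $W(\Delta)=O^{\sharp,+}(\Lambda)$, and $\Delta$ is the set of all roots of divisibility one.
\end{thm}

Let $\mathcal M$ be the Milnor fibre of $z^2=x^6+t^7$. Its intersection form is nondegenerate, since $1$ is not an eigenvalue of the monodromy. The singularity deforms to $z^2=x^3+t^7$, so Theorem~\ref{ebeling} applies to it. Thus every root of divisibility one in $H_2(\mathcal M,\Z)$ is a vanishing cycle.

\subsection{Spheres and diffeomorphisms}

Let $X$ be a closed, oriented, simply connected four-manifold. We identify $H_2(X,\Z)$ with $H^2(X,\Z)$. A root is \emph{spherical} if it is the class of a smoothly embedded sphere. Its reflection is then induced by the Dehn twist along this sphere. For a sublattice $\Lambda\subset H_2(X,\Z)$, let $\mathcal S(\Lambda)$ be the graph whose vertices are the spherical roots in $\Lambda$, two of them being adjacent if their product is $\pm1$.

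\begin{lem}\label{criterion}
Let $\mathcal M\subset X$ be an orientation-preserving embedding, and let $\Lambda\subset H_2(X,\Z)$ be an even sublattice containing $H_2(\mathcal M,\Z)$. The vanishing cycles of $\mathcal M$ lie in one connected component $\Delta$ of $\mathcal S(\Lambda)$. If $\Delta$ spans $\Lambda$, then $W(\Delta)=O^{\sharp,+}(\Lambda)$ and $\Delta$ consists of all roots of divisibility one in $\Lambda$.
\end{lem}

\begin{proof}
The Pham basis of $H_2(\mathcal M,\Z)$ has a connected diagram, in which distinct elements have product $0$ or $\pm1$. Let $\Delta$ be the component containing it. For $\delta\in\Delta$, the reflection $R_\delta$ acts on the graph $\mathcal S(\Lambda)$. It sends $\delta$ to $-\delta$, which has the same neighbours, so it preserves $\Delta$. In particular, $\Delta$ contains all vanishing cycles. If $\delta.\delta'=1$, then $R_\delta R_{\delta'}(\delta)=\delta'$. Hence $\Delta$ is a single $W(\Delta)$-orbit, and Theorem~\ref{ebeling} applies.
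\end{proof}

\begin{lem}\label{upper}
Let $X$ be a simply connected minimal surface of general type with $p_g>0$. Every $g\in\Gamma(X)$ satisfies $g(K)=\varepsilon K$ and $\nu(g)=\varepsilon^\chi$ for some $\varepsilon=\pm1$. Every spherical root is orthogonal to $K$.
\end{lem}

\begin{proof}
The Seiberg--Witten basic classes are $\pm K$, with $\SW(K)=\pm1$ and $\SW(-K)=(-1)^\chi\SW(K)$; see \cite{Wit94,FM97}. Since $\SW(g(K))=\nu(g)\SW(K)$, the first claim follows. For a root $\delta$ we cannot have $R_\delta(K)=-K$, because $K^2>0$. This gives the second claim.
\end{proof}

\subsection{Matching spheres}\label{matching}

Let $U\subset\C$ be open. Let $g(x,t)$ be a polynomial of degree $d\geq3$ in $x$ whose leading coefficient does not vanish on $U$, and assume that the curve $g=0$ is smooth over $U$. After a small isotopy of this curve, the projection
\[
M=\{(x,z,t)\in\C^2\times U\mid z^2=g(x,t)\}\longrightarrow U
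\]
is a Lefschetz fibration with distinct critical values. Its monodromy is induced by the braid monodromy of the roots of $g$. We denote the standard generators of the braid group by $\sigma_1,\dots,\sigma_{d-1}$. A simple closed curve in a smooth fibre $\Sigma$ is \emph{symmetric} if it is isotopic to the preimage of an embedded arc which joins two roots and avoids the others. All vanishing cycles of the fibration are symmetric. The curves corresponding to $\sigma_1,\dots,\sigma_{d-1}$ form a basis of $H_1(\Sigma,\Z)$.

We call a closed disc $D\subset U$ \emph{full} if, for a suitable distinguished system of paths, the braid monodromy factorization over $D$ is $(\sigma_1\cdots\sigma_{d-1})^d$. The curve $x^d+t^j=\epsilon$ has factorization $(\sigma_1\cdots\sigma_{d-1})^j$. Consequently, smoothing an ordinary $d$-fold point whose branches are transverse to the fibre produces a full disc.

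Recall that two Lefschetz thimbles with a common boundary, lying over the two halves of an embedded arc, form an embedded sphere of square $-2$. It is called a \emph{matching sphere}.

\begin{lem}\label{capping}
Let $D$ be a full disc, let $b\in\partial D$, and let $v$ be a simple closed curve in the fibre over $b$. Assume that $v$ is symmetric, or that $d=4$ and $v$ is nonseparating.
\begin{enumerate}[(i)]
\item The curve $v$ bounds three thimbles over arcs in $D$ which meet only at $b$.
\item Suppose that $v$ also bounds a thimble $T$ over an embedded arc which meets $D$ only at $b$. Then $T$ is completed by a thimble over $D$ to a matching sphere $s$. Moreover, there are matching spheres $r,r'$ over $D$ with $s.r=\pm1$ and $r.r'=\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $d=4$, the fibre is a twice punctured torus. Its pure mapping class group is generated by the twists corresponding to $\sigma_1,\sigma_2,\sigma_3$, and it acts transitively on nonseparating curves. So $v$ is symmetric in both cases.

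A factorization of a central element is Hurwitz equivalent to its simultaneous conjugate by any element of the group generated by its factors; see \cite{Aur03}. Indeed, its cyclic permutations are Hurwitz equivalent to it. Moving the first factor to the end, and conjugating the others on the way, gives a cyclic permutation of the conjugate by that factor.

The full twist is central, and its factors generate the braid group. All half-twists are conjugate. Hence there is a distinguished system of paths in $D$ for which $v$ occurs $d\geq3$ times as a vanishing cycle. This proves (i).

Let $T_1,T_2,T_3$ be the thimbles from (i), and put $s=T\cup T_1$, $r=T_1\cup T_2$ and $r'=T_2\cup T_3$. The arcs under $s$ and $r$ can be isotoped so as to share only one endpoint. The two spheres then meet transversally in one point. The same holds for $r$ and $r'$.
\end{proof}

\subsection{Genus two fibrations}

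Let $Y=\FF_e$ be a Hirzebruch surface, with ruling class $\ell$ and section $S_\infty$ of square $-e$. Put $h=S_\infty+\frac e2\ell$, so that $h^2=0$, $h.\ell=1$ and $K_Y=-2h-2\ell$. For $n\equiv e+1\pmod2$ we have integral classes
\begin{equation}\label{classes}
L=3h+\tfrac{n+1}2\,\ell,\qquad A=K_Y+L=h+\tfrac{n-3}2\,\ell.
\end{equation}
A \emph{triple tacnode} is a curve singularity formed by three smooth, pairwise simply tangent branches.

\begin{defi}\label{marked}
Let $B\in|2L|$ be an irreducible curve whose only singularities are $m$ ordered triple tacnodes, which lie on distinct rulings and are transverse to them. The minimal resolution $X$ of the double cover of $Y$ branched along $B$ is called a \emph{marked surface of type $(n,m)$}.
\end{defi}

Let $q\colon X\to Y$ be the natural map and put $F=q^*\ell$. Over the $i$th tacnode lies an elliptic curve $E_i$ of square $-1$. We have
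\begin{equation}\label{canonical}
K=q^*A-\textstyle\sum_iE_i,\qquad \chi=n-m,\qquad K^2=2n-6-m.
\end{equation}

Conversely, let $X\to\PP^1$ be a transitive genus two fibration with reducible fibres $E_i+E_i'$, $1\leq i\leq m$. Contracting the curves $E_i$ gives a Gorenstein surface whose fibres are integral curves of arithmetic genus two. Its relative canonical map is a double cover of a Hirzebruch surface. The simple elliptic singularities lie over triple tacnodes of the branch curve. These are transverse to the rulings, since $E_i'$ has genus one. Transitivity says that the branch curve is irreducible. Thus \emph{each choice of one component in every reducible fibre makes $X$ a marked surface of type $(\chi+m,m)$}.

The inequality in Theorem~\ref{main} is equivalent to
\begin{equation}\label{range}
n\geq3m+6,
\end{equation}
and we assume it from now on.

\begin{prop}\label{connected}
Any two marked surfaces of type $(n,m)$ are deformation equivalent. They are related by an orientation-preserving diffeomorphism which respects the classes $K,F,E_1,\dots,E_m$.
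\end{prop}

\begin{proof}
Let $\xi$ be the list of tacnodes together with their tangent directions. Let $\widehat Y\to Y$ be the blow-up of these $2m$ points, and let $\widehat B$ be the strict transform of $B$. It is a smooth connected curve with
\[
-K_{\widehat Y}.\widehat B=2n+14-6m>0.
\]
By adjunction its normal bundle has no $H^1$. Hence $H^1(\widehat Y,\OO(\widehat B))=H^2(\widehat Y,\OO(\widehat B))=0$.

The parity of $e$ is determined by $n$. The surfaces $\FF_e,\FF_{e-2},\dots$ occur in one family over $\Ext^1_{\PP^1}(\OO(e),\OO)$. So the two given pairs $(Y,\xi)$ lie in a family with smooth irreducible base. Over the open subset where the above vanishing holds, the spaces $H^0(\widehat Y,\OO(\widehat B))$ form a vector bundle. The sections which define curves as in Definition~\ref{marked} form a Zariski open subset of its total space, and this subset is connected. The canonical resolutions of the double covers form a smooth family over it. Contracting the $(-1)$-curve over each tacnode gives a smooth family of marked surfaces, and we conclude by Ehresmann's theorem.
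\end{proof}

\section{The action of the diffeomorphism group}\label{proof}

Throughout this section we fix distinct points $t_1,\dots,t_m\in\C^*$ and put $\phi=\prod_i(t-t_i)$. For a marked surface we set
\[
V=\langle K,F,E_1,\dots,E_m\rangle^\perp\subset H_2(X,\Z).
\]
This lattice is nondegenerate by the Hodge index theorem, and it is even because $K$ is characteristic.

\subsection{Spheres orthogonal to the fibre components}

Choose $e\equiv n+1\pmod2$ with $n+1-3e\in\{2,4,6\}$. We use coordinates $(x,t)$ on $\FF_e$ such that $S_\infty$ is given by $x=\infty$. Consider the subsystem of $|2L|$ formed by the polynomials
\begin{equation}\label{system}
g=\sum_{i=0}^6a_i(t)x^i,\qquad \deg a_i\leq n+1+(3-i)e,\qquad \phi^{6-2i}\mid a_i\ \text{ for }i\leq2.
\end{equation}
By \eqref{range}, the quotient $a_0/\phi^6$ may have any degree up to
\[
n+1+3e-6m\geq2(n-3m)-4\geq8.
\]
The corresponding bound for $a_i$ is affine in $i$ on $[0,3]$ and on $[3,6]$. It is therefore nonnegative for all $i$.

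\begin{lem}\label{sextic}
A general member of \eqref{system} defines a marked surface of type $(n,m)$ which is a transitive genus two fibration. We may choose it so that, over some disc $D\subset\C$, the affine surface $z^2=g$ is a copy of $\mathcal M$ with factorization $(\sigma_1\cdots\sigma_5)^7$. Every marked surface of type $(n,m)$ is simply connected, minimal and of general type.
\end{lem}

\begin{proof}
The base points of the system are the points $(0,t_i)$. At such a point the principal part of $g$ is a general cubic form in $x$ and $(t-t_i)^2$, which defines a triple tacnode. Elsewhere the general member is smooth by Bertini's theorem.

Over $t\neq t_i$ the system cuts out all binary sextics. Those having anything worse than a single double root form a set of codimension two. Over $t_i$ we obtain $x^3$ times a general cubic. Hence the fibration is Lefschetz. To get $D$, take $g$ close to $x^6+\phi^6(t^7-\epsilon)$ for small $\epsilon\neq0$. The monodromy over $D$ shows that the branch curve is irreducible.

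The vanishing cycles over $D$ kill the fundamental group of the fibre, so $X$ is simply connected. Since $p_g>0$ and $K^2\geq6$, it is of general type. A $(-1)$-curve would have degree $j\geq1$ over $\PP^1$. After contracting it, the Hodge index theorem for the canonical class and the image of $F$ would give $7j^2\leq(2-j)^2$, which is false. Proposition~\ref{connected} extends these properties to all marked surfaces of type $(n,m)$.
\end{proof}

\begin{prop}\label{vertical}
Let $X$ be a marked surface of type $(n,m)$. The roots of divisibility one in $V$ are spherical and span $V$. They form a connected subgraph of $\mathcal S(V)$, which contains the vanishing cycles of an embedded copy of $\mathcal M$.
\end{prop}

\begin{proof}
By Proposition~\ref{connected} we may take the surface of Lemma~\ref{sextic}. Let $U=\{t\in\C\mid a_6(t)\phi(t)\neq0\}$, and let $M\to U$ be as in Section~\ref{matching}.

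The complement of $M$ in $X$ consists of $q^{-1}(S_\infty)$ and finitely many fibres. The curve $q^{-1}(S_\infty)$ is irreducible, because $a_6$ has a simple root. By \eqref{canonical}, the components of $X\setminus M$ therefore span $\langle K,F,E_1,\dots,E_m\rangle$. The exact sequence
\[
H_2(M,\Z)\longrightarrow H_2(X,\Z)\longrightarrow H^2(X\setminus M,\Z)
\]
shows that the image of $H_2(M,\Z)$ is $V$.

Inside $D$ choose a full disc $D_1$, and a disjoint disc $D_2$ with factorization $\sigma_1\cdots\sigma_5$. Let $M_1\subset\mathcal M$ be the part of $M$ over $D_1$. Fix $b\in\partial D_1$ and let $\Sigma$ be the fibre over $b$. We claim that $H_2(M,M_1;\Z)$ is generated by thimbles over embedded arcs which meet $D_1$ only at their endpoint $b$.

The base $U$ retracts onto the union of $D_1$, of arcs from $b$ to the critical values outside $D_1$, and of simple loops at $b$ around the points of $\C\setminus U$. We choose these arcs and loops disjoint away from $b$, with the five arcs to $D_2$ consecutive and running parallel up to $D_2$. By excision, $H_2(M,M_1;\Z)$ is generated by the thimbles over the arcs, and by the cylinders swept out by classes of $H_1(\Sigma,\Z)$ along the loops.

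Fix one of the loops $\gamma$. Let $\alpha_1,\dots,\alpha_5$ be the arcs from $D_2$ to $b$. Their vanishing cycles $v_1,\dots,v_5$ form a basis of $H_1(\Sigma,\Z)$. For a suitable orientation of $\gamma$, each concatenation $\alpha_j\gamma$ becomes embedded when its first passage through $b$ is pushed off $b$. The thimbles over $\alpha_j\gamma$ and over $\alpha_j$ differ by the cylinder swept out by $v_j$ along $\gamma$. This proves the claim.

Let $\Delta$ be the component of $\mathcal S(V)$ which contains the vanishing cycles of $\mathcal M$. By Lemma~\ref{capping}, each thimble in the claim is completed over $D_1$ to a sphere $s$, and there are roots $r,r'\in H_2(\mathcal M,\Z)$ with $s.r=\pm1$ and $r.r'=\pm1$. The root $r$ has divisibility one in $H_2(\mathcal M,\Z)$, so it is a vanishing cycle. Hence $s\in\Delta$. By the exact sequence of the pair $(M,M_1)$, these spheres and $H_2(\mathcal M,\Z)$ generate $H_2(M,\Z)$. So $\Delta$ spans $V$, and Lemma~\ref{criterion} finishes the proof.
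\end{proof}

\subsection{An elliptic model}

We now adapt the degeneration of Lee and Park \cite{LP11}, which is the case $m=0$. Put $k=n-4$. On $\FF_n$ we use coordinates $(x,t)$ as before, and we write $S_0$ for the section $x=0$.

\begin{lem}\label{quartic}
There is a polynomial $g=x^4+\sum_{i\leq3}a_i(t)x^i$ with $\deg a_i\leq(4-i)n$ and $g(x,0)=x^2(x-1)^2$, which defines an irreducible curve in $|4S_0|$ with the following properties.
\begin{enumerate}[(i)]
\item Its singularities are triple tacnodes at the points $(0,t_i)$, a node at $(1,0)$, and a singular point at $(0,0)$ with principal part $x^2+\beta xt^k+\gamma t^{2k}$, where $\beta^2\neq4\gamma$.
\item There are two disjoint full discs $D_1,D_2\subset\C\setminus\{0,t_1,\dots,t_m\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the affine space of polynomials $g$ of the given shape and degrees which vanish to order two at $(1,0)$ and satisfy
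\[
t^{2k}\phi^6\mid a_0,\qquad t^k\phi^4\mid a_1,\qquad \phi^2\mid a_2.
\]
They all have $g(x,0)=x^2(x-1)^2$. Choose two further points $\tau_1,\tau_2\in\C^*$ and put $\psi=(t-\tau_1)(t-\tau_2)$. Let $w$ be the scalar multiple of $\phi\psi$ with $w(0)=1$. Since $2k+6m+8\leq4n$, our space contains
\[
g_0=x^2(x-w)^2+\lambda t^{2k}\phi^6\psi^4.
\]
For general $\lambda$, this curve has ordinary quadruple points at $(0,\tau_1)$ and $(0,\tau_2)$, transverse to the rulings. Adding a small multiple of $t^{2k}\phi^6$ smooths them and creates two full discs. These persist for all nearby members, and they force irreducibility.

It remains to check (i) for a general member. We may add to $g$ any polynomial $t^{2k}\phi^6a(t)$ with $\deg a\leq4n-2k-6m$. By Bertini's theorem, the general member is therefore smooth away from the rulings $t\phi=0$. We may also add multiples of $x^3t^2$. This makes $(1,0)$ a node and ensures that $a_3(t_i)\neq0$. Finally, a general choice of $a$ makes the principal parts at $(0,0)$ and at the points $(0,t_i)$ nondegenerate. The remaining point of the curve over $t_i$ is a simple root of $g(x,t_i)$.
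\end{proof}

Blow up $(1,0)$ once, and blow up $(0,0)$ $k$ times along $S_0$. Call the resulting surface $Y'$. Let $G_0$ and $G_1,\dots,G_k$ be the respective total transforms of the exceptional curves. The fibre over $t=0$ is the chain $G_0,C_1,\dots,C_k,G_k$, where
\[
C_1=\ell-G_0-G_1,\qquad C_{j+1}=G_j-G_{j+1}\quad(1\leq j<k).
\]
The curve $\mathcal C=S_\infty\cup C_1\cup\dots\cup C_k$ is a chain of rational curves with squares $-n,-2,\dots,-2$. The strict transform $B'$ of the curve $g=0$ is disjoint from $\mathcal C$, and it meets each of $G_0$ and $G_k$ transversally in two points. We have $B'\in|2L'|$, where
\begin{equation}\label{Lprime}
L'=2S_0-\textstyle\sum_{j=0}^kG_j,\qquad K_{Y'}+L'=(n-2)\ell,\qquad L'^2=3n+3,\qquad K_{Y'}.L'=-n-7.
\end{equation}

Let $p\colon Z\to Y'$ be the double cover branched along $B'$. It is smooth away from the $m$ points over the tacnodes, and it has a genus one fibration $\pi\colon Z\to\PP^1$. The preimage of $\mathcal C$ consists of two disjoint copies of $\mathcal C$. Each of them is the union of a section of $\pi$ and a vertical chain, and we denote these two chains by $C^+$ and $C^-$. The fibre $\pi^{-1}(0)$ is a cycle, in which the smooth rational curves $P=p^{-1}(G_k)$ and $P'=p^{-1}(G_0)$ each join $C^+$ to $C^-$.

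\begin{lem}\label{hidden}
The smooth locus of $Z\setminus p^{-1}(\mathcal C)$ contains embedded $(-2)$-spheres $s,r,r'$ such that
\[
s.r=\pm1,\qquad r.r'=\pm1,\qquad (p_*s)^2=-(n-3).
\]
The spheres $r$ and $r'$ lie over $D_1$.
\end{lem}

\begin{proof}
Choose a smooth function $\rho\colon Z\to[-1,1]$, supported near $\pi^{-1}(0)$, which equals $\pm1$ on a neighbourhood of $C^\pm$. We arrange that $\rho|_P$ vanishes transversally along a single circle $c$. For small $\epsilon>0$ put
\[
\pi_\epsilon=\pi+\epsilon\rho.
\]
All nodes of $\pi^{-1}(0)$ lie on $C^+\cup C^-$, so $\pi$ is a submersion on the compact support of $d\rho$. Hence $\pi_\epsilon$ has the same critical points as $\pi$, and the two sections remain sections. The chain $C^\pm$ now lies over $\pm\epsilon$, and $P$ maps onto the segment $[-\epsilon,\epsilon]$.

The fibre $\pi_\epsilon^{-1}(0)$ is a smooth torus, and it meets $P$ in $c$. Away from $C^+\cup C^-$, this torus is a small perturbation of two annuli contained in $P$ and $P'$. Near $C^\pm$ it is the annulus $\pi=\mp\epsilon$, which joins these two. So $c$ is nonseparating. Choose a simple closed curve $v\subset\pi_\epsilon^{-1}(0)$ which avoids the two sections and meets $c$ transversally in one point.

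Join $\partial D_1$ to $\partial D_2$ by an embedded arc which otherwise avoids the two discs. We require that it avoid the critical values of $\pi_\epsilon$ and the points $t_i$, and that it meet $[-\epsilon,\epsilon]$ only at $0$, transversally. Transport $v$ along this arc by a connection which preserves the two sections. We get an embedded cylinder, whose boundary circles are nonseparating curves in twice punctured fibres over $\partial D_1$ and $\partial D_2$.

By Lemma~\ref{capping}(i) we can cap the cylinder over $D_2$, which turns it into a thimble. Lemma~\ref{capping}(ii), applied over $D_1$, then provides $s,r,r'$. These spheres avoid the sections, the chains $C^\pm$ and the singular points of $Z$. The sphere $s$ meets $P$ transversally in the single point $v\cap c$.

The class $p_*s$ is orthogonal to $\ell,S_\infty,C_1,\dots,C_k$. It is therefore a multiple of $G_1+\dots+G_k-G_0$. Since $p_*s.G_k=s.P=\pm1$, the coefficient is $\pm1$. Thus $(p_*s)^2=-(k+1)=-(n-3)$.
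\end{proof}

\subsection{Spheres of fibre degree one}

\begin{lem}\label{smoothing}
Let $Q$ be an open subset of $Y'$ whose closure avoids $\mathcal C$ and the tacnodes of $B'$. There is a marked surface $q\colon X\to Y$ of type $(n,m)$, together with orientation-preserving smooth embeddings $Q\hookrightarrow Y$ and $p^{-1}(Q)\hookrightarrow X\setminus\bigcup_iE_i$ which are compatible with $p$ and $q$.
\end{lem}

\begin{proof}
Contracting $\mathcal C$ gives a projective surface $Y_0$ with one Wahl singularity $\frac1{(n-2)^2}(1,n-3)$. The chain has length $n-3$, so $K_{Y_0}^2=K_{Y'}^2+n-3=8$. The bundle $L'$ has degree zero on the components of $\mathcal C$, and it descends to a line bundle $L_0$ on $Y_0$.

By \eqref{Lprime}, the pullback of $K_{Y_0}+L_0$ to $Y'$ is the sum of $(n-2)\ell$ and an effective $\Q$-divisor with support $\mathcal C$. Every irreducible curve not contained in $\mathcal C$ is horizontal or meets $\mathcal C$. Hence $K_{Y_0}+L_0$ is ample. Moreover,
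\[
-K_{Y'}=(S_0-G_1-\dots-G_k)+S_\infty+(2\ell-G_0).
\]
The three summands are effective, and the first is an irreducible curve of square $4$. So $-K_{Y_0}$ is big. A projective surface with log canonical singularities and big anticanonical class has no local-to-global obstructions to deformations \cite[Proposition 3.1]{HP10}. Thus $Y_0$ has a $\Q$-Gorenstein smoothing $(Y_u)$ over a disc. As $H^2(\OO_{Y_0})=0$, the bundle $L_0$ extends to bundles $L_u$.

Extend the tacnodes and their tangent directions to the family, and blow them up to obtain $(\widehat Y_u)$. The strict transform $\widehat B_0$ of $B'$ is a smooth connected curve in the smooth locus of $\widehat Y_0$. Its anticanonical degree is $2n+14-6m>0$. As in Proposition~\ref{connected}, it follows that $H^1(\widehat Y_0,\OO(\widehat B_0))=0$. So $B'$ deforms to irreducible curves $B_u\in|2L_u|$ whose only singularities are $m$ triple tacnodes.

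Let $u\neq0$ be small. The surface $Y_u$ is regular. Its plurigenera vanish, because $B_u$ is nef and $K_{Y_u}.B_u<0$. It is therefore rational, and since $K_{Y_u}^2=8$ it is a Hirzebruch surface $\FF_e$. Write $L_u=ah+b\ell$, where $a\in\Z$. By \eqref{Lprime} we have $2ab=3n+3$ and $2(a+b)=n+7$, so
\[
\{a,b\}=\{3,\tfrac{n+1}2\}.
\]
Suppose that $a\neq3$. Then $a\geq4$ and $b=3$. Since $K_{Y_u}+L_u$ is ample, we have
\[
0<(K_{Y_u}+L_u).S_\infty=1-\tfrac12(a-2)e.
\]
This forces $e=0$, and we exchange the two rulings. In all cases $L_u$ is the class $L$ of \eqref{classes}.

The vanishing of $H^1$ persists on $\widehat Y_u$. So we can move the tacnodes slightly, together with the curve, until they lie on distinct rulings and are transverse to them. This gives a marked surface of type $(n,m)$. Along the closure of $Q$, both deformations are smooth families of surfaces with smooth branch curves. They are differentiably trivial there, which yields the embeddings.
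\end{proof}

\begin{prop}\label{horizontal}
Let $X$ be a marked surface of type $(n,m)$. There is a spherical root $s$ with
\[
s.F=1,\qquad s.E_1=\dots=s.E_m=0,
\]
and there is a root $r\in V$, of divisibility one in $V$, with $s.r=\pm1$.
\end{prop}

\begin{proof}
By Proposition~\ref{connected} it suffices to treat one marked surface. Let $s,r,r'$ be the spheres of Lemma~\ref{hidden}. The images of $r$ and $r'$ in $Y'$ lie in a closed bidisc over $D_1$. Apply Lemma~\ref{smoothing} to a set $Q$ which contains this bidisc and $p(s)$. We obtain three spheres in $X\setminus\bigcup_iE_i$. By Lemma~\ref{upper} they are orthogonal to $K$.

We have $q_*r=q_*r'=0$, so $r$ and $r'$ are orthogonal to $F$ and lie in $V$. Since $r.r'=\pm1$, the root $r$ has divisibility one in $V$.

By \eqref{canonical}, the class $q_*s$ is orthogonal to $A$. Hence
\[
q_*s=(s.F)\bigl(h-\tfrac{n-3}2\,\ell\bigr),\qquad (q_*s)^2=-(n-3)(s.F)^2.
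\]
This self-intersection number can be computed inside $Q$, where it equals $-(n-3)$. So $s.F=\pm1$, and we orient $s$ accordingly.
\end{proof}

\subsection{Generation by reflections}

\begin{prop}\label{generation}
Let $X$ be as in Theorem~\ref{main}. All roots of divisibility one in $K^\perp$ are spherical, and their reflections generate $O^{\sharp,+}(K^\perp)$.
\end{prop}

\begin{proof}
Write the reducible fibres as $E_i+E_i'$. Since $E_i'=F-E_i$, the lattice $V$ does not depend on the choice of components. Let $\Delta$ be the component of $\mathcal S(K^\perp)$ which contains the connected graph of Proposition~\ref{vertical}. Its span contains $V$, which is the kernel of
\[
\theta\colon K^\perp\longrightarrow\Z^{m+1},\qquad x\longmapsto(x.F,\,x.E_1,\dots,x.E_m).
\]

Apply Proposition~\ref{horizontal} to the marking $(E_1,\dots,E_m)$. We get a root $s_0\in\Delta$ with $\theta(s_0)=(1,0,\dots,0)$. Next apply it to the marking in which $E_i$ is replaced by $E_i'$. We get a root $s_i\in\Delta$ with $s_i.F=1$ and $s_i.E_i'=0$, and with $s_i.E_j=0$ for $j\neq i$. Then $s_i.E_i=1$, so $\theta(s_0),\dots,\theta(s_m)$ is a basis of $\Z^{m+1}$. Hence $\Delta$ spans $K^\perp$, and Lemma~\ref{criterion} applies.
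\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{sextic}, the surface $X$ is simply connected, minimal and of general type. Let $G$ be the group in the statement. Lemma~\ref{upper} gives $\Gamma(X)\subset G$.

Let $g\in G$ fix $K$. Since $H_2(X,\Z)$ is unimodular, $g$ acts trivially on the discriminant group of $K^\perp$. Since $K^2>0$ and $\nu(g)=1$, its restriction lies in $O^{\sharp,+}(K^\perp)$. By Proposition~\ref{generation}, $g$ is a product of reflections in spherical roots. So $g\in\Gamma(X)$.

It remains to find one element of $\Gamma(X)$ which sends $K$ to $-K$. The complex conjugate $\overline X$ is a marked surface of the same type as $X$. It has the same underlying oriented manifold, and its canonical class is $-K$. Proposition~\ref{connected}, applied to $X$ and $\overline X$, provides the required diffeomorphism.
\end{proof}

\section{Further results}\label{further}

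\subsection{Horikawa surfaces}

Let $\Mon(X)\subset\Gamma(X)$ be the group of isometries obtained by parallel transport in smooth proper families of complex surfaces and by isomorphisms between their fibres.

We use the following results of Horikawa \cite{Hor76a,Hor76b}. Let $p_g\geq7$ and $K^2\in\{2p_g-4,\,2p_g-3\}$. Every minimal surface of general type with these invariants is regular and has a base point free pencil of genus two curves. These surfaces form two deformation types if $K^2\equiv0$ or $7\pmod8$, and a single one otherwise.

\begin{proof}[Proof of Corollary~\ref{horikawa}]
Here $m\in\{0,1\}$ and $\chi\geq8$, so \eqref{range} holds. By Lemma~\ref{sextic} there is a transitive genus two fibration with the invariants of $X$. It is deformation equivalent to $X$, so Theorem~\ref{main} gives the first claim.

On any Horikawa surface with $p_g\geq7$, the fibre class is the only integral $(1,1)$-class $x$ with $x^2=0$ and $K.x=2$. Indeed, let $x$ and $y$ be two such classes. The Hodge index theorem for $K$ and $x+y$ gives $2K^2(x.y)\leq16$. As $K^2\geq10$, we get $x.y\leq0$. Then $x-y$ is orthogonal to $K$ and has nonnegative square, so $x=y$.

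Now consider a family of such surfaces over a small connected base. The Hodge loci of the countably many classes with $x^2=0$ and $K.x=2$ are closed analytic subsets. They are pairwise disjoint and cover the base. By Baire's theorem each irreducible component of the base lies in one of them, so one of them is the whole base. Therefore $\Mon(X)$ fixes $F$.

On the other hand, $F$ has nonzero projection to $K^\perp\otimes\Q$. By Borel's density theorem, no subgroup of finite index in $O(K^\perp)$ fixes a nonzero vector. Hence the $\Gamma(X)$-orbit of $F$ is infinite, and $\Mon(X)$ has infinite index in $\Gamma(X)$.
\end{proof}

\begin{rmk}
Pull back the complex structure of $X$ by diffeomorphisms which fix $K$ and move $F$ to distinct classes. We obtain infinitely many biholomorphic complex structures on one smooth manifold, all with the same canonical class. No two of them are connected by deformations and isotopies.
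\end{rmk}

\subsection{Fibre sums}

Let $X_{\mathrm{rat}}\to\PP^1$ be the genus two fibration with $20$ irreducible singular fibres on the double cover of $\PP^1\times\PP^1$ branched along a general curve of bidegree $(6,2)$.

\begin{cor}
Let $X\to S^2$ be any relatively minimal smooth Lefschetz fibration of genus two. For all large $N$, the fibre sum of $X$ with $N$ copies of $X_{\mathrm{rat}}$ is diffeomorphic to a surface satisfying the hypotheses of Theorem~\ref{main}. In particular, it has a big diffeomorphism group.
\end{cor}

\begin{proof}
By Auroux \cite{Aur03}, for large $N$ this fibre sum is isomorphic to a holomorphic Lefschetz fibration. It is transitive, because $X_{\mathrm{rat}}$ is. Each further summand raises $\chi$ by $2$ and leaves $m$ unchanged. So \eqref{range} holds for large $N$.
\end{proof}

\end{document}
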